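\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\ct}{\mathrm{ct}}
\newcommand{\rt}{\mathrm{rt}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\BGL}{BGL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}

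\title{On tautological generation for moduli spaces of curves of low genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Canning and Larson proved that tautological classes span the rational Chow and cohomology rings of $\Mb_{g,n}$, and that the two rings agree, when $g=2$, $n\leq 9$ and when $g\geq 3$, $2g+n\leq 14$. We give a short proof of their theorem, including its versions for smooth curves, curves with rational tails and curves of compact type. The proof uses no earlier computation of the Chow ring of a Hurwitz space, of a hyperelliptic locus or of $\M_7$. It also avoids admissible covers and projective models of singular curves.
\end{abstract}

\maketitle

\section{Introduction}

Intersection theory on moduli spaces of curves goes back to Mumford \cite{Mumford}, who singled out the classes now called tautological and showed that they account for all of $A^*(\Mb_2)$. They do not always account for everything: $\Mb_{g,n}$ carries other algebraic classes when $g\geq 2$ and $2g+n\geq 24$ \cite{GP,vZ}. We write $R^*\subseteq A^*$ for the tautological subring and $RH^*\subseteq H^*$ for its image in cohomology.

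\begin{question}\label{q}
When do tautological classes span the Chow ring, or the cohomology ring, of a moduli space of pointed curves?
\end{question}

Canning and Larson \cite{CL} showed that they do in a range that reaches $\Mb_7$. Our purpose is to give a simpler proof of their theorem.

\subsection{Summary of previous work}
Before \cite{CL}, Question \ref{q} had been settled for the Chow rings of $\Mb_{0,n}$ by Keel \cite{Keel}, of $\Mb_{1,n}$ with $n\leq 10$ by Belorousski \cite{Bel}, and of $\Mb_3$ by Faber \cite{Faber90}. The open spaces $\M_g$ had been treated for $g\leq 9$ \cite{Faber90,Izadi,PV,789}. The proof in \cite{CL} draws on:
\begin{itemize}
\item the theorem of Faber and Pandharipande that cycles of admissible covers are tautological \cite{FP};
\item explicit computations in the Chow rings of Hurwitz spaces \cite{part1,part2};
\item a study of pointed nodal hyperelliptic curves \cite{Hyp}, and of nodal plane quartics;
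\item the proofs in \cite{Bel} and \cite{789}, from which a K\"unneth property has to be extracted.
\end{itemize}
None of these is used here. Liu \cite{Liu} has since given another argument for the non-trigonal part of $\M_{5,7}$ and has added markings in genus $5$, quoting \cite{CL} for the remaining strata. A recent survey is \cite{Survey}. We know of no other proof of the whole theorem.

\subsection{Statement of main result}
\begin{thm}[Canning--Larson]\label{main}
For $2\leq g\leq 7$, each statement below holds whenever $n$ is at most the number shown.
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l|cccccc}
\hfill $g$ & $2$ & $3$ & $4$ & $5$ & $6$ & $7$\\ \hline
$A^*=R^*$ and $H^*=RH^*$ for $\Mb_{g,n}$ & $9$ & $8$ & $6$ & $4$ & $2$ & $0$\\
$A^*=R^*$ for $\M^{\ct}_{g,n}$ & $9$ & $8$ & $7$ & $6$ & $5$ & $0$\\
$A^*=R^*$ for $\M^{\rt}_{g,n}$ and $\M_{g,n}$ & $10$ & $11$ & $11$ & $7$ & $5$ & $0$
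\end{tabular}
\end{center}
In the range of the first row, the cycle class map of $\Mb_{g,n}$ is an isomorphism.
\end{thm}

\subsection{Overview of the techniques}
We keep two ideas from Canning and Larson. Curves are sorted by their special linear series and described by equations in projective bundles. Marked points are added for as long as they impose independent conditions on these equations. The savings come from the following four changes.

\begin{enumerate}
\item \emph{One top Chern class handles every pushforward.} A linear series with a chosen divisor is a point of a zero locus in a Grassmann bundle of principal parts. Hence all natural classes on a space of linear series push forward to tautological classes (Proposition \ref{push}), and we never need a relation among them. This extends Faber's method for the fundamental classes of Brill--Noether loci \cite{Faber99}. For pencils, principal parts are used in this way in \cite{ELSV}.

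\item \emph{A retraction is as good as a presentation.} To find generators, it is enough that a curve can be recovered from its equations. A single statement (Proposition \ref{ci}) then covers all curves of genus $1$ to $6$.

\item \emph{Generation can be checked on geometric fibers.} Lemma \ref{fiber} is a spreading-out argument of a familiar kind; compare \cite{BS,Vial,Totaro}. Because we work over all algebraically closed fields at once, it supplies the K\"unneth property automatically. Applied to a Quot scheme, it also handles tetragonal curves of genus $7$.

\item \emph{The symmetric square of a genus one curve is ruled.} The only boundary strata out of reach involve $\M_{1,11}$ or $\M_{1,12}$. Their graphs have automorphisms that exchange markings, and an unordered pair of markings costs no more than a single marking. A cohomological counterpart appears in \cite{CLPW}, where graph automorphisms kill the sign representation on $H^{11}(\Mb_{1,11})$.
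\end{enumerate}

Beyond standard facts about curves, deformations and intersection theory, we quote only the structure theorem for covers of degree $3$, $4$ and $5$ (Theorem \ref{CE}).

\subsection{Outline of the paper}
Section \ref{prelim} contains the preliminaries. In Section \ref{boundary}, we reduce Theorem \ref{main} to a statement about smooth curves. Section \ref{series} passes from curves to linear series, and Section \ref{eqns} from linear series to equations, which settles $2\leq g\leq 6$. Sections \ref{one} and \ref{seven} treat the remaining genera.

\subsection{Notations and conventions}
The ground field $k$ is any algebraically closed field whose characteristic is not $2$, $3$ or $5$. Stacks are quotients of finite type algebraic spaces by linear groups, and Chow groups are those of \cite{EG}, with rational coefficients. In particular, pushforward along a representable proper surjection is surjective. Cohomology is rational singular cohomology if $k=\mathbb{C}$. Otherwise it is $\ell$-adic, and Chow groups are tensored with $\qq_\ell$ when compared with it. The bundle $\pp E$ parametrizes rank one quotients of $E$. We abbreviate Grothendieck--Riemann--Roch to GRR.

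\section{Preliminaries}\label{prelim}

\subsection{Tautological rings}
The rings $R^*(\Mb_{g,n})$ form the smallest system of $\qq$-subalgebras of the Chow rings preserved by pushforward along forgetful and gluing maps. On an open substack, $R^*$ is defined by restriction. Tautological classes over an extension of $k$ come from tautological classes over $k$.

For any family of smooth curves $\pi:\C\to S$, we write $K=c_1(\omega_\pi)$ and denote the marked sections by $p_i$. The ring $R^*(\M_{g,n})$ is generated by the classes $p_i^*K$ and $\pi_*(K^a)$.

\subsection{Generators from the fibers}
\begin{lem}\label{fiber}
Let $\varphi:X\to Y$ be a smooth morphism of smooth stacks. Suppose that a graded subspace $R\subseteq A^*(X)$ surjects onto the Chow ring of every geometric fiber of $\varphi$. Then $A^*(X)$ is spanned by $R\cdot\varphi^*A^*(Y)$.
\end{lem}
\begin{proof}
In a given range of codimensions, we may replace $Y$ by an algebraic space that is open in a vector bundle over $Y$ and has complement of large codimension. We show by noetherian induction on closed subsets $Z\subseteq Y$ that every $\alpha\in A_*(X_Z)$ pushes forward into the stated span.

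We may assume that $Z$ is integral. Choose $\rho\in R$ such that $\beta=\alpha-\rho\cap[X_Z]$ vanishes on the geometric generic fiber over $Z$. Then $\beta$ vanishes over a finite extension of $k(Z)$. Pushing forward and dividing by the degree, we see that it vanishes over $k(Z)$, and hence over a dense open subset of $Z$. By excision, $\beta$ is supported over a smaller closed subset, where induction applies. Finally, $\rho\cap[X_Z]$ pushes forward to $\rho\cdot\varphi^*[Z]$.
\end{proof}

Taking $\varphi$ to be a projection gives the following.

\begin{cor}\label{kunneth}
Let $X\subseteq\Mb_{g,n}$ be an open substack that has $A^*=R^*$ over every algebraically closed extension of $k$. Then $R^*(X)\otimes A^*(Y)\to A^*(X\times Y)$ is surjective for every smooth stack $Y$. \qed
\end{cor}

\section{From smooth curves to stable curves}\label{boundary}

Set $b(0)=\infty$ and $(b(1),\dots,b(7))=(10,10,11,11,7,5,0)$. Sections \ref{series}--\ref{seven} prove the following result over every ground field allowed by our conventions.

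\begin{thm}\label{smooth}\leavevmode
\begin{enumerate}
\item If $g\leq 7$ and $n\leq b(g)$, then $A^*(\M_{g,n})=R^*(\M_{g,n})$.
\item Let $j\in\{1,2\}$. A class in $A^*(\M_{1,10+j})$ that is fixed by $j$ disjoint transpositions of the markings is a multiple of $1$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}, assuming Theorem \ref{smooth}]
For a stable graph $\Gamma$, put $\M_\Gamma=\prod_v\M_{g_v,n_v}$. Consider the gluing map $\xi:\prod_v\Mb_{g_v,n_v}\to\Mb_{g,n}$. It is finite onto the closure of the stratum of curves with graph $\Gamma$, and the preimage of the stratum itself is $\M_\Gamma$. Every class on the stratum is therefore pushed forward from a class on $\M_\Gamma$, which we can average over $\Aut\Gamma$. It suffices to prove, for each graph that occurs:
\begin{itemize}
\item[$(*)$] every $\Aut\Gamma$-invariant class on $\M_\Gamma$ is in the image of $\bigotimes_v R^*(\M_{g_v,n_v})$.
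\end{itemize}
Indeed, by applying $\xi_*$ we can then extend any class on the stratum to a class on its closure that is tautological in $\Mb_{g,n}$, and excision gives $A^*=R^*$.

If $n_v\leq b(g_v)$ for all $v$, then $(*)$ follows from Theorem \ref{smooth}(1) and Corollary \ref{kunneth}.

\emph{Rational tails.} The vertex of genus $g$ has $n_v\leq n\leq b(g)$, and all other vertices have genus $0$.

\emph{Compact type.} Each branch of the tree $\Gamma$ at $v$ contains a marking or has positive genus, so $g_v+n_v\leq g+n$. In the second row, either $g\leq 6$ and $g+n\leq 11$, or $(g,n)=(7,0)$. In both cases $n_v\leq b(g_v)$.

\emph{Stable curves.} In the first row we have
\[
\sum_v(2g_v-2+n_v)=2g-2+n\leq 12,
\]
and equality forces $g\geq 3$ and $n\leq 8$. So $n_v\leq b(g_v)$, unless $g_v=1$ and $n_v=10+j$ with $j\in\{1,2\}$. Suppose that there is such a vertex $v$. If it is the only vertex, it carries $g-1\geq j$ loops. Otherwise $j=1$, $n\leq 8$, and there is exactly one other vertex $w$, of type $(0,3)$ or $(1,1)$. At least three half-edges at $v$ are then not markings, so $v$ has a loop or two edges to $w$.

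In every case, $\Aut\Gamma$ induces $j$ disjoint transpositions of the half-edges at $v$. Since $A^*(\M_{0,3})=A^*(\M_{1,1})=\qq$, Corollary \ref{kunneth} shows that $A^*(\M_{1,10+j})\to A^*(\M_\Gamma)$ is surjective. It is thus surjective on invariants, and $(*)$ follows from Theorem \ref{smooth}(2).

\emph{The cycle class map.} Here we use the same standard argument as \cite{CL}, who credit it to Jannsen. Let $X=\Mb_{g,n}$ be in the first row. We have proved $A^*=R^*$ over all algebraically closed extensions of $k$. By Corollary \ref{kunneth}, the class of the diagonal of $X$ is a sum $\sum_i x_i\times y_i$ with $x_i,y_i\in R^*(X)$. Letting it act as a correspondence gives
\[
\alpha=\sum_i\Big(\int_X\alpha\cdot x_i\Big)\,y_i
\]
for every $\alpha$, in Chow and in cohomology. Hence the $y_i$ span cohomology, and a Chow class that vanishes in cohomology is zero.
\end{proof}

\section{Linear series}\label{series}

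\subsection{Construction of the stack}
Fix $g\geq 1$, $r\in\{1,2\}$ and $r<d\leq 5$. Let $\G_n$ be the stack of tuples $(C,p_1,\dots,p_n,L,V)$, where $C$ is a smooth curve of genus $g$ with distinct markings, $L$ is a line bundle of degree $d$, and $V\subseteq H^0(L)$ is a base point free subspace of dimension $r+1$. When $r=2$, we require the resulting map $f:C\to\pp V$ to be an embedding. We keep the scalar automorphisms of $L$, so $\G_n$ is the quotient by $\GL_{r+1}$ of a stack of maps from pointed curves to $\pp^r$.

The normal sheaf $N_f$ is torsion if $r=1$, because $f$ is separable. If $r=2$, it is a line bundle of degree $d^2>2g-2$. In both cases $H^1(N_f)=0$. Thus $\G_n$ is smooth, of dimension $n+\chi(N_f)-(r+1)^2$. That is,
\begin{equation}\label{dim}
\dim\G_n=n+(r+1)d+(r-3)(1-g)-(r+1)^2.
\end{equation}

\begin{definition}
Let $S\subseteq\G_n$ be open, and put $h=c_1(L)$ on its universal curve. We define $R^*(S)\subseteq A^*(S)$ to be the subring generated by the classes
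\[
c_i(V),\qquad p_i^*K,\qquad p_i^*h,\qquad \pi_*(K^ah^c).
\]
\end{definition}

\subsection{Pushing forward}
For $n=0$ and pencils of degree $4$ or $5$, a version of the next result was deduced from \cite{FP} in \cite{part2}.

\begin{prop}\label{push}
Let $g\geq 2$, and let $U\subseteq\M_{g,n}$ be open. Suppose that every $g^r_d$ on a curve of $U$ is base point free, and is very ample if $r=2$. Let $S\subseteq\G_n$ be the preimage of $U$. If $A^*(S)=R^*(S)$, then every class on $U$ supported on the closed locus of curves with a $g^r_d$ is tautological.
\end{prop}
\begin{proof}
Let $\C^d$ be the $d$th fiber power of the universal curve over $U$, with its points $q_1,\dots,q_d$, and put $D=\sum q_j$. Let $R^*(\C^d)$ be the ring generated by $R^*(U)$, the classes $q_j^*K$, and the divisors $\{q_j=q_l\}$ and $\{q_j=p_i\}$. These rings are preserved by pushforward along the map forgetting $q_j$. Indeed, a monomial containing a divisor that involves $q_j$ is pushed forward by restricting its other factors to that divisor, which is a section with normal class $-K$. Any other monomial is a pullback times a power of $q_j^*K$. By GRR, the Chern classes of the vector bundles $J=\pi_*\O_D(D)$ and $R^1\pi_*\O$ lie in $R^*(\C^d)$.

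Let $G\to\C^d$ be the Grassmann bundle of rank $r$ subbundles $J'\subseteq J$. Let $Z\subseteq G$ be the zero scheme of the composition
\[
J'\longrightarrow J\longrightarrow R^1\pi_*\O,
\]
where the second arrow is the connecting map of $0\to\O\to\O(D)\to\O_D(D)\to 0$. Over any base, the subbundles $J'$ killed by this map are exactly the quotients $V/\O$, where $V\subseteq\pi_*\O(D)$ is a family of $g^r_d$'s containing the section $1$.

Make the same construction over the $d$th symmetric power of the universal curve, and call the result $Z'$. Then $Z\to Z'$ is finite and flat of degree $d!$. The map $Z'\to U$ is projective, and its image is the locus of curves with a $g^r_d$. A divisor is the same thing as a line bundle with a nonzero section. So, by the hypothesis on $U$, the stack $Z'$ is the complement of the zero section in the vector bundle $V$ over $S$. This has two consequences.

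First, $A^*(S)\to A^*(Z')$ is surjective. Every class in the statement is therefore obtained by pulling back some $\alpha\in A^*(S)=R^*(S)$ to $Z$ and pushing it forward to $U$.

Second, $Z$ has pure dimension $\dim S+r+1$. Since $\dim G=3g-3+n+d+r(d-r)$, equation \eqref{dim} shows that $Z$ has the expected codimension $rg$. Hence
\[
[Z]=c_{rg}(J'^\vee\otimes R^1\pi_*\O)\in A^*(G).
\]

On $Z$ we have $L=\O(D)$ and $c(V)=c(J')$. The pullback of $\alpha$ is thus the restriction of a polynomial in the $c_i(J')$ with coefficients in $R^*(\C^d)$. Its pushforward to $G$ is the product of this polynomial with $[Z]$, which has the same form. Pushing forward along $G\to\C^d$ turns polynomials in the $c_i(J')$ into polynomials in the $c_i(J)$. We arrive in $R^*(\C^d)$, and from there in $R^*(U)$.
\end{proof}

\subsection{The stratification}\label{strat}
Starting from $\M_{g,n}$, we remove in turn the curves that carry the following series.
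\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|c|c|c|c|c}
$g=2$ & $g=3$ & $g=4$ & $g=5$ & $g=6$ & $g=7$\\ \hline
$g^1_2$ & $g^1_2,\,g^2_4$ & $g^1_2,\,g^1_3$ & $g^1_2,\,g^1_3,\,g^1_4$ & $g^1_2,\,g^1_3,\,g^2_5,\,g^1_4$ & $g^1_2,\,g^1_3,\,g^1_4,\,g^1_5$
\end{tabular}
\end{center}
Nothing is left at the end. In genus $3$ the canonical series is a $g^2_4$, and every curve of genus $g$ has a $g^1_d$ once $2d\geq g+2$ \cite{KL}.

Let $U$ be the open substack that remains when we reach $g^r_d$. If $r=1$, its curves have gonality at least $d$, so a $g^1_d$ has no base points. If $r=2$, they have gonality at least $d-1$. Then $h^0(L(-x-y))\leq 1$ for all points $x,y$, so a $g^2_d$ is complete and very ample. By Proposition \ref{push} and excision, Theorem \ref{smooth}(1) for $g\geq 2$ reduces to proving $A^*(S)=R^*(S)$ at each step.

\section{Curves and their equations}\label{eqns}

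\subsection{The models}
We recall the structure theorem of Casnati--Ekedahl \cite[Theorem 2.1]{CE} and Casnati \cite[Theorem 3.8]{Casnati}. See \cite[Section 3]{LVW} for the case of an arbitrary base.

\begin{thm}\label{CE}
Let $f:\C\to P$ be finite and flat of degree $d\in\{3,4,5\}$, with Gorenstein fibers. Let $E_0$ be the kernel of the trace map $f_*\omega_f\to\O_P$. Put $m=3$ if $d=3$, and $m=2$ otherwise.
\begin{enumerate}
\item The map $f^*E_0\to\omega_f$ is surjective and embeds $\C$ in $\pp E_0$.
\item The map $\Sym^mE_0\to f_*\omega_f^m$ is surjective, and its kernel $F_0$ generates the ideal of $\C$.
\item If $d=5$, this ideal is also generated by the $4\times4$ Pfaffians of a canonical section of $\wedge^2F_0\otimes E_0\otimes\det E_0^\vee$.
\end{enumerate}
These constructions commute with base change.
\end{thm}

Let $S\subseteq\G_n$ be open, let $\gamma:P=\pp V\to S$ be the projection, and let $f:\C\to P$ be the universal map. Choose a line bundle $M$ on $\C$, a vector bundle $E$ on $P$ and an integer $m$ as in the table below.
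\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|c|c|c|c}
 & $M$ & $E$ & $m$ & rank $F$ & $\deg F$\\ \hline
$g^2_d$ & $\O$ & $\O_P$ & $1$ & $1$ & $-d$\\
$g^1_2$, with $g\geq 2$, $n\geq1$ & $\O(p_n)$ & $f_*M$ & $2$ & $1$ & $-2g-1$\\
$g^1_3$ & $\omega_\pi$ & $\ker(f_*\omega_\pi\to\omega_\gamma)$ & $3$ & $1$ & $g-4$\\
$g^1_4$ & $\omega_\pi$ & $\ker(f_*\omega_\pi\to\omega_\gamma)$ & $2$ & $2$ & $g-5$\\
$g^1_5$ & $\omega_\pi$ & $\ker(f_*\omega_\pi\to\omega_\gamma)$ & $2$ & $5$ & $2g-12$
\end{tabular}
\end{center}
In every row, $\C$ embeds in $X=\pp E$ with $\O_X(1)|_\C=M$, and there is an exact sequence
\begin{equation}\label{seq}
0\longrightarrow F\longrightarrow\Sym^mE\longrightarrow f_*M^m\longrightarrow 0
\end{equation}
with $F$ locally free. Moreover, $\C$ is the zero scheme of the induced section of
\[
W=F^\vee\otimes\O_X(m).
\]
In the first row, $X=P$ and $F$ is the ideal of $\C$. In the second, each fiber of $f$ is embedded as a divisor of degree $2$ in a line. The other rows are Theorem \ref{CE}, with $E=E_0\otimes\omega_\gamma$ and $F=F_0\otimes\omega_\gamma^m$.

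Degrees are taken on the fibers of $\gamma$ and come from Riemann--Roch. In the last three rows, $E$ has rank $d-1$ and degree $g-d+1$. In the second row, $E$ has degree $-g$ and $h^0(E)=1$, so $E\cong\O\oplus\O(-g)$ on each fiber.

Fix $t\geq 1$ such that $E(t-1)$ and $F(t-1)$ are globally generated on all fibers of $\gamma$.

\begin{lem}\label{grr}
The Chern classes of the vector bundles
\begin{equation}\label{gens}
V,\qquad \gamma_*E(t-1),\qquad \gamma_*E(t),\qquad \gamma_*F(t-1),\qquad \gamma_*F(t)
\end{equation}
lie in $R^*(S)$.
\end{lem}
\begin{proof}
Write $h$ also for $c_1(\O_P(1))$. By the projective bundle formula, a class $x\in A^*(P)$ lies in $R^*(S)[h]$ if and only if $\gamma_*(xh^i)\in R^*(S)$ for all $i$. This applies to $x=f_*y$ whenever $y$ is a polynomial in $K$, $h$ and the classes of the marked sections. By GRR for $f$, each $\ch(f_*M^j)$ has its components in $R^*(S)[h]$. The same follows for $\ch(E)$ and, by \eqref{seq}, for $\ch(F)$. Now apply GRR for $\gamma$.
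\end{proof}

\subsection{Generators for the Chow ring}
The next lemma is well known. The resolution in its proof is Str\o mme's \cite{Stromme}; compare \cite{part1,789}.

\begin{lem}\label{bundles}
Let $\B$ be one of the following stacks of bundles $Q$, where in each case $Q(t-1)$ is required to be globally generated:
\begin{enumerate}
\item line bundles of a given degree on $\pp^2$;
\item vector bundles of a given rank and degree on $\pp^1$;
\item vector bundles on $\pp^1$ isomorphic to $\O(a)\oplus\O(a')$, for given $a>a'$.
\end{enumerate}
Then $\B$ is smooth, and $A^*(\B)$ is generated by the Chern classes of the bundles with fibers $H^0(Q(t-1))$ and $H^0(Q(t))$.
\end{lem}
\begin{proof}
In case (1), $\B=\mathrm{B}\mathbb{G}_m$ and the claim is clear. In case (2), there is a canonical resolution
\[
0\to H^0(Q(t-1))\otimes\O(-1)\to H^0(Q(t))\otimes\O\to Q(t)\to0.
\]
Conversely, any injection of vector bundles $H_1\otimes\O(-1)\to H_0\otimes\O$ is the canonical resolution of its cokernel. So $\B$ is open in a vector bundle over $\BGL(H_1)\times\BGL(H_0)$.

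In case (3), $\B=\mathrm{B}\Aut Q$, and $\Aut Q$ is an extension of $\mathbb{G}_m^2$ by a vector group. Thus $A^*(\B)=\qq[x,x']$, and $c_1(H^0(Q(j)))=(a+j+1)x+(a'+j+1)x'$. For $j=t-1,t$, these two linear forms have determinant $a-a'\neq0$.
\end{proof}

The stack in (3) is a reduced locally closed substack of the one in (2). A family of that splitting type over a reduced base therefore maps to it.

Let $B$ be the smooth stack of triples $(V,E,F)$, where $V$ is a vector space of dimension $r+1$, and $E$ and $F$ are bundles on $\pp V$ with the ranks and degrees found above and with $E(t-1)$, $F(t-1)$ globally generated. For a $g^1_2$ we also require $E\cong\O\oplus\O(-g)$. No relation between $E$ and $F$ is imposed. Let $B'$ be the corresponding stack of pairs $(V,E)$. Applying Lemmas \ref{fiber} and \ref{bundles} to
\[
B\longrightarrow B'\longrightarrow\BGL_{r+1},
\]
we see that $A^*(B)$ is generated by the Chern classes of the bundles \eqref{gens}, and $A^*(B')$ by those of the first three.

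We will repeatedly use the following remark. If $\sigma:S\to T$ and $\tau:T\to S$ are morphisms of smooth stacks with $\tau\sigma\cong\mathrm{id}$, then $\sigma^*:A^*(T)\to A^*(S)$ is surjective. We then call $S$ a \emph{retract} of $T$.

\begin{prop}\label{ci}
Suppose that $S$ belongs to one of the first four rows of the table. Let $n'=n-1$ for a $g^1_2$, and $n'=n$ otherwise. Put $\bp=p_1+\dots+p_{n'}$ and $N=f^*F^\vee\otimes M^m$. If
\[
H^1(\pp V,\End F)=0\qquad\text{and}\qquad H^1(C,N(-\bp))=0
\]
at every geometric point of $S$, then $A^*(S)=R^*(S)$.
\end{prop}
\begin{proof}
The space $X=\pp E$ and the bundle $W$ are defined over $B$, and the rank of $W$ is one less than the fiber dimension of $X$. In the $n'$th fiber power of $X$ over $B$, let $Y$ be the open substack where the points are distinct and $W\otimes I_{\bp}$ has no higher cohomology. The spaces $H^0(X,W\otimes I_{\bp})$ form a vector bundle over $Y$.

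Consider the open part of this bundle where the section is transverse to zero and its zero scheme $C$ is a connected curve of genus $g$ on which $\O_{\pp V}(1)$ has degree $d$. This gives a family of smooth curves with a $g^r_d$ and $n'$ markings. In the case of a $g^1_2$, we can also recover the last marking. The unique divisor $\Sigma\in|\O_X(1)|$ is a section of $X\to\pp V$, and $W|_\Sigma$ has degree $(2g+1)-2g=1$. So $C\cap\Sigma$ is a single reduced point, which we call $p_n$. Let $T$ be the open substack where these data define a point of $S$, and let $\tau:T\to S$ be the resulting morphism.

In the other direction, take a point of $S$. Tensoring \eqref{seq} with $F^\vee$ gives
\[
0\longrightarrow\End F\longrightarrow F^\vee\otimes\Sym^mE\longrightarrow f_*N\longrightarrow0,
\]
and the middle term has the same cohomology as $W$. By hypothesis, $\End F$ and $N$ have no higher cohomology (on $\pp^2$ we have $\End F=\O$). Hence neither does $W$, and both maps
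\[
H^0(X,W)\longrightarrow H^0(C,N)\longrightarrow H^0(N|_{\bp})
\]
are surjective. Thus $W\otimes I_{\bp}$ has no higher cohomology. The universal curve and its equations therefore define a morphism $\sigma:S\to T$, and $\tau\sigma\cong\mathrm{id}$. For a $g^1_2$, note that $\Sigma$ cuts out the unique divisor of $|M|$, which is the original $p_n$.

The stack $T$ is built from $B$ by projective bundles, a vector bundle and open immersions. So $A^*(T)$ is generated by $A^*(B)$ and the classes of $\O_{\pp V}(1)$ and $\O_X(1)$ at the $n'$ points. Under $\sigma$, these classes become $p_i^*h$ and $p_i^*c_1(M)$, and $A^*(B)$ maps into $R^*(S)$ by Lemma \ref{grr}.
\end{proof}

\subsection{Positivity of the bundles}
When $F$ has rank greater than one, we need to control its splitting type. The multiplication statement proved below is classical; compare \cite[Section 4]{Green}.

\begin{lem}\label{gg}
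Let $(g,d)$ be one of $(5,4)$, $(6,4)$, $(7,4)$ and $(7,5)$. Suppose that $C$ has gonality $d$ and is not a smooth plane quintic. Then, for every $g^1_d$ on $C$, the bundles $E$ and $F$ are globally generated.
\end{lem}
\begin{proof}
The gonality forces $h^0(L)=2$. Since $d$ is invertible in $k$, we have $f_*\omega=E\oplus\O(-2)$. Put $A=\omega\otimes L^{-1}$. Then $h^1(A)=2=h^1(\O(-3))$, so $H^1(E(-1))=0$ and $E$ is globally generated. Also $H^0(E)=H^0(\omega)$ and $H^0(E(-1))=H^0(A)$. By \eqref{seq}, the vanishing $H^1(F(-1))=0$ will follow once we know that
\[
\mu_A:H^0(\omega)\otimes H^0(A)\longrightarrow H^0(\omega\otimes A)
\]
is surjective.

If $x$ were a base point of $A$, then $L(x)$ would give a $g^2_{d+1}$, which is very ample as in Section \ref{strat}. Then $g=d(d-1)/2$, so $C$ would be a plane quintic. Hence $A$ is base point free.

Put $s=g-d-1\leq2$, so that $h^0(A)=s+2$ and $\deg A=d+2s$. Starting with $A_0=A$, obtain $A_{i+1}=A_i(-D_i)$ by subtracting first a point and then the resulting base divisor. Each step lowers $h^0$ by one. So $A_s$ is a base point free pencil, and its degree is at least $d$. The $s$ nonzero divisors $D_i$ therefore have total degree at most $2s$, and each has degree at most $s+1<d$. Thus $h^0(\O(D_i))=1$, which means that $H^0(\omega)\to H^0(\omega|_{D_i})$ is surjective.

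By the base point free pencil trick, $\ker\mu_{A_s}=H^0(\omega\otimes A_s^{-1})$ has dimension $g+1-\deg A_s$. The image has dimension $g-1+\deg A_s$, so $\mu_{A_s}$ is surjective. Suppose that $\mu_{A_{i+1}}$ is surjective. Then the image of $\mu_{A_i}$ contains all sections vanishing on $D_i$. It also surjects onto $H^0(\omega\otimes A_i|_{D_i})$, as we see by multiplying $H^0(\omega)$ by a section of $A_i$ with no zero on $D_i$. So $\mu_{A_i}$ is surjective, and we conclude by descending induction.
\end{proof}

\subsection{Conclusion when $2\leq g\leq6$}\label{conclusion}
Consider a step in Section \ref{strat}. For a $g^1_4$, Lemma \ref{gg} gives $F\cong\O^{2}$ in genus $5$ and $F\cong\O\oplus\O(1)$ in genus $6$. In all other steps with $g\leq6$, the bundle $F$ has rank one. So $H^1(\End F)=0$, and $N$ is a sum of line bundles. If $\nu$ is the least of their degrees, then Proposition \ref{ci} applies as soon as $n'<\nu-(2g-2)$. This gives the following bounds.
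\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{r|c|c|c|c|c}
 & $g^2_d$ & $g^1_2$ & $g^1_3$ & $g^1_4$, $g=5$ & $g^1_4$, $g=6$\\ \hline
$\nu$ & $d^2$ & $4g+4$ & $3g+6$ & $16$ & $16$\\
$A^*(S)=R^*(S)$ for $n\leq$ & $3d-1$ & $2g+6$ & $g+7$ & $7$ & $5$
\end{tabular}
\end{center}
For a $g^1_2$, the case $n=0$ follows from the case $n=1$ by pushing forward along the universal curve $\G_1\to\G_0$.

At each step the bound is at least $b(g)$. This proves Theorem \ref{smooth}(1) for $2\leq g\leq6$. It also settles the steps $g^1_2$ and $g^1_3$ in genus $7$.

\section{Genus $0$ and $1$}\label{one}

The space $\M_{0,n}$ is open in an affine space, so its Chow ring is $\qq$. Likewise $A^*(\M_{1,1})=\qq$, because the coarse space is the affine line. On the universal curve over $\M_{1,n}$, the bundle $\omega_\pi$ is pulled back from $\M_{1,1}$. Hence $K=0$ and $R^*(\M_{1,n})=\qq$.

\begin{lem}\label{theta}
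Let $a_1,\dots,a_n$ be integers with sum zero, one of which is $\pm1$. The reduced locus $D\subset\M_{1,n}$ where $\sum a_ip_i\sim0$ is isomorphic to an open substack of $\M_{1,n-1}$, and $[D]=0$.
\end{lem}
\begin{proof}
The relation determines a marking with coefficient $\pm1$ from the other markings. This proves the first claim, and shows that $D$ is empty or an irreducible divisor. It is the locus where $\O(\sum a_ip_i)$ has nonzero cohomology. So a positive multiple of $[D]$ equals $-c_1(R\pi_*\O(\sum a_ip_i))$, which lies in $R^1(\M_{1,n})=0$ by GRR.
\end{proof}

The following is due to Belorousski \cite{Bel}. It completes Theorem \ref{smooth}(1) for $g\leq1$.

\begin{prop}\label{ten}
We have $A^*(\M_{1,n+1})=\qq$ for $1\leq n\leq9$.
\end{prop}
\begin{proof}
Label the markings $p_0,\dots,p_n$. If $n\leq8$, let $U=\M_{1,n+1}$. If $n=9$, let $U$ be the complement of the divisor
\[
D=\{3p_0+6p_1\sim p_1+\dots+p_9\}.
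\]
On the stack $\G_n$ of pointed plane cubics, define $p_0$ by $L\cong\O(p_0+2p_1)$. Let $S\subseteq\G_n$ be the open substack where $(C,p_0,\dots,p_n)$ lies in $U$. There, $N(-\bp)\cong L^3(-\bp)$ either has positive degree or is nontrivial of degree zero. So $A^*(S)=R^*(S)$ by Proposition \ref{ci}.

The choice $L=\O(p_0+2p_1)$, $V=\pi_*L$ makes $U$ a retract of $S$. By GRR, it pulls $R^*(S)$ back into $R^*(U)=\qq$. Thus $A^*(U)=\qq$. When $n=9$, Lemma \ref{theta} and the case $n=8$ show that $A^*(D)=\qq$ and $[D]=0$, so we are done by excision.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}(2)]
Let the transpositions exchange $x_i$ and $y_i$ for $1\leq i\leq j$, and call the other markings $p_1,\dots,p_{10-j}$. Let $\C^j$ be the $j$th fiber power of the universal curve over $\M_{1,10-j}$, with points $q_i$. Stratify $\C^j$ according to which of its ten points coincide. Each stratum is some $\M_{1,n}$ with $n\leq10$. By Proposition \ref{ten}, the closures of the strata span $A^*(\C^j)$. This ring is therefore generated by the divisors $\{q_i=p_l\}$ and, if $j=2$, the divisor $\{q_1=q_2\}$.

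Send $x+y\in\Sym^2\C$ to the point $q\sim x+y-p_1$. This makes $\Sym^2\C$ a $\pp^1$-bundle over $\C$, and the divisors containing $p_1$ form a section. The quotient of $\M_{1,10+j}$ by the transpositions is open in the fiber power $(\Sym^2\C)^j$, and it misses these sections. Hence the Chow ring of the quotient, which is the ring of invariant classes, is generated by the pullbacks of the divisors above. On $\M_{1,10+j}$, these pullbacks are divisors supported on the loci
\[
x_i+y_i\sim p_1+p_l\qquad\text{and}\qquad x_1+y_1\sim x_2+y_2.
\]
Their classes vanish by Lemma \ref{theta}.
\end{proof}

\section{Genus $7$}\label{seven}

Two steps of Section \ref{strat} remain, both with $g=7$ and $n=0$. By Lemma \ref{gg}, in both steps we may replace $B$ and $B'$ by the open substacks where $E$ and $F$ are globally generated. The equality $A^*(\M_7)=R^*(\M_7)$ was first proved in \cite{789}, through a study of the splitting loci of these bundles.

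\subsection{Tetragonal curves}
\begin{lem}\label{74}
Let $S$ be the stack of $g^1_4$'s on curves of genus $7$ and gonality $4$. Then $A^*(S)=R^*(S)$.
\end{lem}
\begin{proof}
Here $F$ is $\O(1)^2$ or $\O\oplus\O(2)$. Over $B'$, let $T$ parametrize subbundles $F\subset\Sym^2E$ of one of these two types such that
\[
\Ext^1(F,\Sym^2E/F)=0
\]
and such that the zero scheme of $F$ in $\pp E$ is a smooth curve defining a point of $S$. Then $T$ is open in a relative Quot scheme, and the vanishing makes $T\to B'$ smooth. For the equations of a point of $S$, the Ext group is $H^1(C,N)$ by \eqref{seq}. It vanishes because the summands of $N$ have degree at least $24-8>12$. So $S$ is a retract of $T$.

By Lemmas \ref{fiber} and \ref{grr}, it suffices to show that the Chow ring of each geometric fiber $T_E$ of $T\to B'$ is generated by the Chern classes of $H^0(F(t-1))$ and $H^0(F(t))$. Note that $T_E$ is smooth, and is open in the stack of pairs consisting of a bundle $F$ and a map $F\to\Sym^2E$.

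If $E$ is ample, then $H^1(F^\vee\otimes\Sym^2E)=0$ for both types of $F$. So $T_E$ is open in a vector bundle over the stack of globally generated $F$, and Lemma \ref{bundles}(2) applies.

Otherwise $E$ has a quotient $\O$, which defines a rational curve in $\pp E$. If $F\cong\O(1)^2$, the composition $F\to\Sym^2E\to\O$ is zero, so the zero scheme of $F$ contains this rational curve. That is impossible for a smooth connected curve of genus $7$. Hence $F\cong\O\oplus\O(2)$ throughout $T_E$. So $T_E$ is open in a vector bundle over $\mathrm{B}\Aut F$, and Lemma \ref{bundles}(3) applies.
\end{proof}

\subsection{Pentagonal curves}
\begin{lem}\label{75}
Let $S$ be the stack of $g^1_5$'s on curves of genus $7$ and gonality $5$. Then $A^*(S)=R^*(S)$.
\end{lem}
\begin{proof}
In terms of $E$ and $F$, the bundle in Theorem \ref{CE}(3) is
\[
H=\wedge^2F\otimes E\otimes\det E^\vee\otimes\omega_\gamma^{-1}.
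\]
Since $\deg E=3$, it restricts to $\wedge^2F\otimes E(-1)$ on each $\pp^1$. This has no $H^1$, because $E$ and $F$ are globally generated. So $\gamma_*H$ is a vector bundle over $B$.

A section of $H$ defines a Pfaffian subscheme of the fourfold $\pp E$. Over the open part of $\gamma_*H$ where this subscheme has dimension at most one, the total family is Cohen--Macaulay of codimension three \cite{BE}, and hence flat. The sections that cut out a smooth curve defining a point of $S$ therefore form an open substack $T\subseteq\gamma_*H$, with a morphism to $S$. By Theorem \ref{CE}(3), $S$ is a retract of $T$. Thus $A^*(B)\to A^*(S)$ is surjective, and Lemma \ref{grr} finishes the proof.
\end{proof}

\subsection{Final step}
Section \ref{conclusion} and Lemmas \ref{74} and \ref{75} cover all four steps in genus $7$. Proposition \ref{push} now gives $A^*(\M_7)=R^*(\M_7)$. This was the last case of Theorem \ref{smooth}, so Theorem \ref{main} follows by Section \ref{boundary}. \qed

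\end{document}
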